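\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmw}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\cone}{\operatorname{cone}\nolimits}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H}
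\newcommand{\uh}{\underline{\mathcal H}}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}

\begin{document}

\title{A theorem of the heart for cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka and Liu attached an abelian category, the heart, to every cotorsion pair $(\U,\V)$ on a triangulated or exact category $\B$. We determine how the heart is related to $\B$, when $\B$ is an exact category or an enhanced triangulated category. First we show that $\Db(\B)$ is canonically the Verdier quotient of a category with a co-t-structure by a subcategory with a bounded t-structure, whose heart is the heart $\uh$ of $(\U,\V)$. We deduce a fibre sequence $K(\uh)\to K(\U)\sqcup_{K(\U\cap\V)}K(\V)\to K(\B)$, which contains the theorems of the heart for t-structures and for weight structures as its two extreme cases. For triangulated categories we prove a converse, which classifies cotorsion pairs in terms of such quotients. These results have versions for $n$-cotorsion pairs. Finally we show that a mutation of cotorsion pairs changes the heart by a Happel--Reiten--Smal\o{} tilt.
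\end{abstract}

\keywords{exact category, cotorsion pair, heart, t-structure, co-t-structure, algebraic $K$-theory, mutation}

\maketitle

\tableofcontents

\section{Introduction}

Cotorsion pairs on triangulated categories include t-structures \cite{BBD}, co-t-structures \cite{Bo} and cluster tilting subcategories \cite{KZ}. Nakaoka \cite{N} found that each of them has an abelian heart. Liu \cite{L1} proved the same for exact categories, and also studied hearts of twin cotorsion pairs there. Much is now known about the inner structure of these hearts. They exist on extriangulated categories \cite{LN}, they receive a half exact functor \cite{L2} and can be described as localisations \cite{O}, and twin hearts are always quasi-abelian \cite{LYZ}. Recently Mochizuki, Nakaoka and Ogawa \cite{MNO} constructed hearts of $n$-cotorsion pairs on triangulated categories and showed that they are abelian $n$-truncated categories.

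The heart of a bounded t-structure is important because it controls the ambient category. The two have the same $K$-theory, by the theorem of the heart of Neeman and Barwick (see \cite{Ba}), and neighbouring t-structures are obtained by tilting the heart \cite{HRS}. For a general cotorsion pair the heart is only a subquotient of the ambient category, and it may be zero. The purpose of this paper is to find what it measures.

Let $\B$ be a small, weakly idempotent complete exact $\infty$-category. This covers exact categories in the sense of Quillen, with no need for projectives or injectives, and it covers all algebraic and topological triangulated categories. For a cotorsion pair $(\U,\V)$ on $\B$ put
$$\W:=\U\cap\V,\qquad \N:=\add(\U*\V).$$
Let $\h$ consist of the objects $X$ which have conflations $V\infl W\defl X$ and $X\infl W'\defl U$ with $U\in\U$, $V\in\V$ and $W,W'\in\W$. The \emph{heart} is $\uh:=\h/\W$. The subcategory $\N$ is closed under extensions, so it has its own bounded derived category. Our first main result is proved in Sections 3 and 4.

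\begin{thmw}
Let $(\U,\V)$ be a cotorsion pair on $\B$. Then $\Db(\N)\to\Db(\B)$ is a Verdier quotient, and its kernel $\D$ has a bounded t-structure with heart $\uh$. Moreover $\Db(\N)$ has a co-t-structure with coheart $\W$ whose restriction to $\N$ is $(\U,\V)$.
\end{thmw}

Thus every cotorsion pair is a co-t-structure taken modulo a t-structure, and this explains why its heart is abelian. For an $n$-cotorsion pair the same holds, and $\uh$ is the $n$-extended heart of the t-structure on $\D$. The second main result, proved in Section 5, says that the heart is exactly the obstruction to a Mayer--Vietoris property in algebraic $K$-theory.

\begin{thmw}
Let $(\U,\V)$ be a cotorsion pair on $\B$. Then there is a fibre sequence of connective $K$-theory spectra
$$K(\uh)\longrightarrow K(\U)\sqcup_{K(\W)}K(\V)\longrightarrow K(\B).$$
\end{thmw}

For a bounded t-structure this says $K(\uh)\simeq K(\B)$. For a bounded co-t-structure it says $K(\W)\simeq K(\B)$, which is the weight theorem of the heart \cite{Bo,Fo}. For a cluster tilting subcategory $\T$ it reads $K(\B/\T)\to K(\T)\to K(\B)$. Barwick's theorem is used in the proof, so we do not obtain a new proof of it. Along the way we find a form of Quillen's resolution theorem \cite{Q} for subcategories which are not closed under kernels of deflations (Theorem \ref{loc}).

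Amiot \cite{Am}, Guo \cite{G} and Iyama--Yang \cite{IY} construct cluster tilting subcategories by dividing a category with a silting subcategory by a subcategory with a t-structure. In Section 6 we show that a suitable form of their construction produces all cotorsion pairs, each in one way. An \emph{$n$-datum} consists of a stable $\infty$-category $\G$, a co-t-structure on $\G$ and a bounded t-structure on a thick subcategory $\D$, subject to the conditions of Definition \ref{datum}.

\begin{thmw}
Passing to $\G/\D$ gives a bijection, up to equivalence, between $n$-data and small stable $\infty$-categories equipped with an $n$-cotorsion pair.
\end{thmw}

Finally we compare different hearts. Marsh--Palu \cite{MP} and Liu \cite{L3} showed that certain localisations of the hearts survive a mutation of rigid subcategories. In Definition \ref{mut} we introduce a notion of mutation which includes mutation of rigid subcategories, the mutation of Zhou--Zhu \cite{ZZ}, tilting of t-structures, and every pair of cluster tilting subcategories. The following is proved in Section 7.

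\begin{thmw}
If $(\U',\V')$ is a mutation of $(\U,\V)$, then $\Db(\N')\simeq\Db(\N)$ over $\Db(\B)$, and $\uh'$ becomes a Happel--Reiten--Smal\o{} tilt of $\uh$ inside $\D$. In particular $K(\uh')\simeq K(\uh)$.
\end{thmw}

The closest earlier results are the following. For a cluster tilting subcategory of an algebraic $2$-Calabi--Yau category, the Verdier sequence and its consequence for $K_0$ are due to Palu \cite{Pa}, and mutation is related to tilting in \cite{KY}. Neeman \cite{Ne} put a t-structure on the acyclic complexes over an exact category (see also \cite{SW}). This, and the fundamental domains of \cite{Am,IY}, are the models for Section 3. Sarazola \cite{Sa} uses cotorsion pairs to obtain a localisation theorem of a different kind, in which the heart does not appear, and Ogawa--Shah \cite{OS} obtain right exact sequences of Grothendieck groups. It is known that abelian $(n,1)$-categories can be realised abstractly as extended hearts (see \cite{St} and the introduction of \cite{MNO}). The point here is that the realisation lies in a localisation sequence with $\B$. We make no claim about triangulated categories without an enhancement.

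Section 2 contains the background and some first lemmas, and Section 8 contains examples.

\section{Preliminaries}

From now on, an \emph{exact category} is a small, weakly idempotent complete exact $\infty$-category in the sense of \cite{Ba}. A \emph{stable category} is a small stable $\infty$-category, and a \emph{triangle} is a cofibre sequence. The groups $\Hom$ and ideal quotients are formed in the homotopy category. Subcategories are full, additive and closed under isomorphisms. Those closed under extensions carry the induced exact structure. We write $\X*\Y$ for the class of objects $M$ having a triangle $X\to M\to Y$ with $X\in\X$ and $Y\in\Y$, and $\add\X$ for the closure under direct summands.

The following notion is due to Saunier, and is called a bounded heart structure in \cite{SW}. We rename it because the word heart is already in use.

\begin{defn}
A \emph{degree filtration} on a stable category $\G$ is a pair of extension-closed subcategories $(\G_{\ge0},\G_{\le0})$ with the following properties, where $\G_{\ge a}:=\G_{\ge0}[a]$, $\G_{\le b}:=\G_{\le0}[b]$ and $\G_{[a,b]}:=\G_{\ge a}\cap\G_{\le b}$.
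\begin{itemize}
\item[(a)] $\G_{\ge1}\subseteq\G_{\ge0}$ and $\G_{\le-1}\subseteq\G_{\le0}$.
\item[(b)] $\G=\G_{\le0}*\G_{\ge1}$.
\item[(c)] Every object lies in some $\G_{[a,b]}$.
\end{itemize}
We put $\G_0:=\G_{[0,0]}$.
\end{defn}

We use two sets of known results. Throughout, $K$ is connective $K$-theory.

\begin{thm}[\cite{Kl,SW}]\label{env}
\begin{itemize}
\item[(a)] For every exact category $\E$ there is a stable category $\Db(\E)$ with a degree filtration such that $\Db(\E)_0=\E$ as exact categories. For every stable category $\C$, restriction is an equivalence from exact functors $\Db(\E)\to\C$ to exact functors $\E\to\C$.
\item[(b)] If $\G$ has a degree filtration, then $\Db(\G_0)\to\G$ is an equivalence.
\item[(c)] $K(\E)\to K(\Db(\E))$ is an equivalence.
\end{itemize}
\end{thm}

For a Quillen exact category, $\Db(\E)$ is the usual bounded derived category, filtered by the homological degrees in which a complex has its terms. For stable $\E$ it is $\E$ itself, with $\E_{\ge0}=\E_{\le0}=\E$. We have $\Db(\E^{\op})=\Db(\E)^{\op}$, so all arguments can be dualised.

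\begin{thm}\label{kth}
Let $\D$ be a stable category.
\begin{itemize}
\item[(a)] {\rm(\cite{HLS})} If $\D$ is a thick subcategory of a stable category $\G$, then $K(\D)\to K(\G)\to K(\G/\D)$ is a fibre sequence of spectra.
\item[(b)] {\rm(\cite{Ba})} If $\D$ has a bounded t-structure with heart $\A$, then $K(\A)\simeq K(\D)$.
\end{itemize}
\end{thm}

\begin{lem}\label{fil}
Let $\G$ have a degree filtration.
\begin{itemize}
\item[(a)] $\G_{[a,b]}=\G_0[a]*\G_0[a+1]*\cdots*\G_0[b]$ for $a\le b$.
\item[(b)] $\G_{\ge0}$ and $\G_{\le0}$ are closed under direct summands.
\item[(c)] For $X,Y\in\G_0$, $i\ge1$ and $\delta:X\to Y[i]$, there is a conflation $X_1\infl X_0\defl X$ in $\G_0$ such that $\delta$ vanishes on $X_0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $M\in\G_{[a,b]}$ with $a<b$, take a triangle $M'\to M\to M''$ with $M'\in\G_{\le a}$ and $M''\in\G_{\ge a+1}$. Rotating it shows $M'\in\G_0[a]$ and $M''\in\G_{[a+1,b]}$. Now use induction.

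(b) Let $M$ be a summand of an object of $\G_{\ge0}$. The cone of the complementary idempotent is $M\oplus M[1]$, so $M[k]\oplus M[k+1]\in\G_{\ge0}$ for all $k\ge0$. The object $M[k]$ is the cone of $M[k+1]\to M[k]\oplus M[k+1]$, and it lies in $\G_{\ge0}$ for large $k$. Descending induction gives $M\in\G_{\ge0}$. The other half is dual.

(c) The fibre $Z$ of $\delta$ lies in $\G_{\ge0}$. Take a triangle $X_0\to Z\to Z'$ with $X_0\in\G_{\le0}$ and $Z'\in\G_{\ge1}$. Then $X_0\in\G_0$. The fibre $X_1$ of $X_0\to X$ lies in $\G_{\le0}$. By the octahedral axiom it is also an extension of $Y[i-1]$ by $Z'[-1]$, so $X_1\in\G_0$.
\end{proof}

We fix an exact category $\B$ and put $\C:=\Db(\B)$ and $\Ext^i(X,Y):=\Hom_\C(X,Y[i])$. If $X\in\B$ and $X_0\to X\to Y[1]$ is a triangle with $X_0\in\B$ and $Y\in\C_{\ge0}$, then $Y\in\B$. Hence, for subcategories $\X_i$ of $\B$, an object of $\B$ lies in $\X_0*\X_1[1]*\cdots*\X_m[m]$ if and only if it has a resolution $X_m\infl\cdots\to X_0\defl X$, spliced from conflations, with $X_i\in\X_i$.

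Let $\N\subseteq\B$ be closed under extensions and direct summands, and let $N,N'\in\N$. We call $\delta\in\Ext^i(N,N')$ \emph{effaceable in $\N$} if it vanishes on $N_0$ for some conflation $N_1\infl N_0\defl N$ in $\N$. For $i=1$ this always holds. The next lemma is a quantitative form of Keller's criterion (see \cite{SW}).

\begin{lem}\label{cmp}
Let $n\ge1$, and suppose that all elements of $\Ext^i(\N,\N)$ with $2\le i\le n$ are effaceable in $\N$. Let $F:\G:=\Db(\N)\to\C$ be the induced functor, and let $Q(M,M')$ be the cofibre of the map of mapping spectra $\hom(M,M')\to\hom(FM,FM')$. If $M\in\G_{\ge a}$ and $M'\in\G_{\le b}$, then $\pi_jQ(M,M')=0$ for $j\ge b-a-n$. In particular
\begin{equation}\label{range}
\Hom(M,M')\to\Hom(FM,FM')\ \text{ is }\
\begin{cases}\text{bijective}&\text{if }b-a\le n,\\ \text{injective}&\text{if }b-a\le n+1.\end{cases}
\end{equation}
If the hypothesis holds for all $n$, then $F$ is fully faithful.
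\end{lem}

\begin{proof}
For $N,N'\in\N$ let $\varphi_i:\Hom_\G(N,N'[i])\to\Ext^i(N,N')$ be the map given by $F$. It is bijective for $i\le0$, since $\N$ is a full subcategory of both $\G$ and $\C$. Let $i\ge1$, and suppose $\varphi_{i-1}$ is bijective for all pairs of objects. Given a conflation $N_1\infl N_0\defl N$ in $\N$, the morphisms $N\to N'[i]$ which vanish on $N_0$ form the cokernel of
$$\Hom(N_0,N'[i-1])\to\Hom(N_1,N'[i-1]),$$
both in $\G$ and in $\C$. So $\varphi_i$ is a bijection between these two subgroups. Hence $\varphi_i$ is injective by Lemma \ref{fil}(c), and it is surjective if $i\le n$.

Thus $\varphi_i$ is bijective for $i\le n$ and injective for $i=n+1$. This means $\pi_jQ(N,N')=0$ for $j\ge-n$. Since $Q$ is exact in each variable, the general case follows from Lemma \ref{fil}(a).
\end{proof}

We now turn to cotorsion pairs. We treat the $n$-cotorsion pairs of \cite{HMP,HZ} at the same time.

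\begin{defn}\label{cot}
Let $\U,\V\subseteq\B$ be closed under direct summands, and put $\W:=\U\cap\V$. We call $(\U,\V)$ an \emph{$n$-cotorsion pair} if the following hold.
\begin{itemize}
\item[(C1)] $\Ext^i(\U,\V)=0$ for $1\le i\le n$.
\item[(C2)] $\B\subseteq\U*\V[1]*\cdots*\V[n]$ and $\B\subseteq\U[-n]*\cdots*\U[-1]*\V$.
\item[(C3)] All $U\in\U$ and $V\in\V$ have conflations $U\infl W\defl U'$ and $V'\infl W'\defl V$ with $W,W'\in\W$, $U'\in\U$ and $V'\in\V$.
\end{itemize}
A \emph{cotorsion pair} is a $1$-cotorsion pair.
\end{defn}

Condition (C3) is not part of the usual definition, but it is automatic in the main cases.

\begin{lem}\label{basic}
Assume {\rm(C1)} and {\rm(C2)}. Then $\U$ and $\V$ are closed under extensions. Moreover {\rm(C3)} holds if $n=1$, if $\U=\V$, or if $\B$ is stable.
\end{lem}

\begin{proof}
If $X\in\B$ and $\Ext^i(X,\V)=0$ for $1\le i\le n$, then the deflation $U\defl X$ given by (C2) splits. So this vanishing characterises $\U$, and $\U$ is closed under extensions. Dually, so is $\V$. This gives (C3) for $n=1$, and the case $\U=\V$ is trivial.

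Let $\B$ be stable and put $\mathcal Z:=\U[1-n]*\cdots*\U$, so that $\Ext^1(\mathcal Z,\V)=0$. For $U\in\U$ take a triangle $U\to V\to Z$ with $V\in\V$ and $Z\in\mathcal Z$. Then $\Ext^1(V,\V)=0$. Applying the second half of (C2) to $V[-1]$, we see that $V$ is a retract of some $Z'\in\mathcal Z$. By (C1) the retraction $Z'\to V$ factors through the last factor of $Z'$, which is in $\U$. So $V\in\W$. The long exact sequence now gives $\Ext^i(Z,\V)=0$ for $2\le i\le n$, so $Z\in\U$. The other half is dual.
\end{proof}

\begin{defn}
For an $n$-cotorsion pair $(\U,\V)$ put
\begin{align*}
\B^+&:=\B\cap(\W*\W[1]*\cdots*\W[n-1]*\V[n]),\\
\B^-&:=\B\cap(\U[-n]*\W[1-n]*\cdots*\W[-1]*\W),
\end{align*}
and $\h:=\B^+\cap\B^-$. The \emph{heart} is the ideal quotient $\uh:=\h/\W$. We also put $\N:=\add(\U*\V)\subseteq\B$.
\end{defn}

For $n=1$ this is the heart of \cite{N,L1}, and $\N$ is the kernel of the half exact functor of \cite{L2,LN}. For $n>1$ compare \cite{MNO}.

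\begin{lem}\label{ker}
Let $(\U,\V)$ be an $n$-cotorsion pair.
\begin{itemize}
\item[(a)] $\N$ is closed under extensions.
\item[(b)] Every $N\in\N$ has conflations $V\infl U\defl N$ and $N\infl V'\defl U'$ with $U,U'\in\U$ and $V,V'\in\V$. If $N\in\U*\V$, the first can be taken to be a pull-back of a conflation in $\V$, and the second a push-out of a conflation in $\U$.
\item[(c)] All elements of $\Ext^i(\N,\N)$ with $1\le i\le n$ are effaceable in $\N$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By (C1) we have $\V*\U\subseteq\U*\V$. So $\U*\V$ is closed under extensions, and adding complements shows the same for $\N$.

(b) We treat the first conflation; the second is dual. Suppose first that there is a conflation $U_1\infl N\defl V_1$ with $U_1\in\U$ and $V_1\in\V$. Pull back the conflation $V\infl W\defl V_1$ of (C3) to $N$. The middle term of the result is an extension of $W$ by $U_1$, so it lies in $\U$.

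In general let $N\oplus N'\in\U*\V$, with a conflation $V\infl U\defl N\oplus N'$ as just constructed. By (C2) there are conflations $Y\infl U_0\defl N$ and $Y'\infl U_0'\defl N'$ with $U_0,U_0'\in\U$ and $\Ext^1(\U,Y\oplus Y')=0$. Forming the pull-back of the two deflations onto $N\oplus N'$ gives $Y\oplus Y'\oplus U\cong V\oplus U_0\oplus U'_0$. Choose an inflation $U_0\oplus U_0'\infl W$ as in (C3). Since $\Ext^1(\U,Y)=0$, the retraction onto $Y$ extends to $V\oplus W$. Hence $Y\in\V$.

(c) We use induction on $i$, the case $i=1$ being clear. Let $\delta\in\Ext^i(N,N')$ with $i\ge2$. By (b) we may assume $N\in\U$. Take $N'\infl V'\defl U'$ as in (b). Since $\Ext^i(N,V')=0$, the class $\delta$ comes from an element of $\Ext^{i-1}(N,U')$, which is effaceable.
\end{proof}

\section{Localisation along an $n$-dense subcategory}

\begin{defn}
A subcategory $\N\subseteq\B$ is \emph{$n$-dense} if it is closed under extensions and direct summands, the elements of $\Ext^i(\N,\N)$ with $2\le i\le n$ are effaceable in $\N$, and $\B\subseteq\N*\N[1]*\cdots*\N[n]$.
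\end{defn}

For $n=1$ the last two conditions only say that every object of $\B$ is the cokernel of an inflation between objects of $\N$. In this section we fix an $n$-dense subcategory $\N$ and write
$$\G:=\Db(\N),\qquad F:\G\to\C,\qquad \D:=\operatorname{Ker}F.$$
By Lemma \ref{fil}(a), $F$ respects the degree filtrations, and by Lemma \ref{cmp} it satisfies \eqref{range}.

\begin{lem}\label{lift}
Let $\X_0,\dots,\X_m\subseteq\N$. Every object of $\X_0*\X_1[1]*\cdots*\X_m[m]$, formed in $\C$, is the image of an object of the same class formed in $\G$.
\end{lem}

\begin{proof}
By induction on $m$, such an object is the cone of a morphism $FM\to X_0$ with $X_0\in\X_0$ and $M\in\X_1*\cdots*\X_m[m-1]\subseteq\G_{\ge0}$. This morphism lifts to $\G$ by \eqref{range}.
\end{proof}

Applying \eqref{range} to $M[j]$ for all $j\ge0$, we see that $F$ is fully faithful on the $\infty$-category $\G_{[0,n]}$. By Lemma \ref{lift} its image contains $\B$. So there is a functor
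$$L:\B\to\G_{[0,n]}\qquad\text{with}\qquad FL\simeq\mathrm{id},$$
and $LX$ is the unique lift of $X$ to $\G_{[0,n]}$. The following lemma is the key step.

\begin{lem}\label{trunc}
Let $M\in\G$ with $FM\in\C_{\ge0}$. Then there is a triangle $M_+\to M\to D$ with $M_+\in\G_{\ge0}$ and $D\in\D\cap\G_{\le n+1}$.
\end{lem}

\begin{proof}
Write $M$ as the cone of $f:M''\to M'$ with $M''\in\G_{\ge0}$ and $M'\in\G_{\le0}$. The object $X:=FM'$ lies in $\C_{\le0}$. It is an extension of $FM$ by $FM''$, so it also lies in $\C_{\ge0}$. Hence $X\in\B$. By \eqref{range}, $Ff$ lifts to $g:M''\to LX$, the identity of $X$ lifts to $h:LX\to M'$, and $hg=f$. The octahedral axiom gives a triangle
$$\cone g\to M\to\cone h.$$
Here $\cone g$ is an extension of $M''[1]$ by $LX$, so it lies in $\G_{\ge0}$. The object $\cone h$ is an extension of $LX[1]$ by $M'$, so it lies in $\G_{\le n+1}$. It lies in $\D$ because $Fh$ is invertible.
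\end{proof}

\begin{thm}\label{loc}
Let $\N$ be an $n$-dense subcategory of $\B$.
\begin{itemize}
\item[(a)] The subcategories $\D^{\le0}:=\D\cap\G_{\ge0}$ and $\D^{\ge0}:=\D\cap\G_{\le n+2}$ form a bounded t-structure on $\D$. We denote its heart by $\A$.
\item[(b)] $F$ induces an equivalence $\G/\D\simeq\C$.
\item[(c)] There is a fibre sequence $K(\A)\to K(\N)\to K(\B)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) We have $\D^{\ge1}=\D\cap\G_{\le n+1}$. The injectivity in \eqref{range} gives
\begin{equation}\label{orth}
\Hom(\G_{\ge0},\D^{\ge1})=0\qquad\text{and}\qquad\Hom(\D^{\le0},\G_{\le n+1})=0.
\end{equation}
For $M\in\D$, the triangle of Lemma \ref{trunc} shows $M\in\D^{\le0}*\D^{\ge1}$. The shift conditions and boundedness come from the degree filtration.

(b) Let $q:\G\to\Q:=\G/\D$ be the quotient functor and $\bar F:\Q\to\C$ the induced functor. It is exact and conservative. The preimages of $\C_{\ge0}$ and $\C_{\le0}$ form a degree filtration on $\Q$, because they contain $q\G_{\ge0}$ and $q\G_{\le0}$. By Theorem \ref{env}(b), it is enough to show that $\Q_0\to\B$ is an equivalence of exact categories.

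Let $M\in\G_{\ge0}$ and $M'\in\G_{\le n}$. A morphism $qM\to qM'$ has the form $q(u)q(s)^{-1}$, where $u:M_1\to M'$, $s:M_1\to M$ and $Fs$ is invertible. By Lemma \ref{trunc} we may assume $M_1\in\G_{\ge0}$. By \eqref{range}, $F(u)F(s)^{-1}$ lifts to some $v:M\to M'$, and $vs=u$. So $q$ is surjective on $\Hom(M,M')$. As $F$ is bijective on this group, $\bar F$ is bijective on $\Hom(qM,qM')$.

Now let $qM\in\Q_0$ and $X:=FM$. Take $M_+\to M$ from Lemma \ref{trunc}, and lift $FM_+\cong X$ to a morphism $M_+\to LX$. Both morphisms become invertible in $\Q$. So the objects of $\Q_0$ are the $qLX$ with $X\in\B$. Applying the previous paragraph to $LX[j]$ and $LY$ for all $j\ge0$, we see that $\Q_0\to\B$ is an equivalence of $\infty$-categories. It preserves and reflects conflations, since $\bar F$ is exact and conservative.

(c) Combine (a) and (b) with Theorems \ref{env}(c) and \ref{kth}.
\end{proof}

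\section{$\uh$ is the heart of a t-structure}

In this section and the next we fix an $n$-cotorsion pair $(\U,\V)$. By Lemma \ref{ker} and (C2), the subcategory $\N=\add(\U*\V)$ is $n$-dense. We keep the notation of Section 3. Since $(\V^{\op},\U^{\op})$ is an $n$-cotorsion pair on $\B^{\op}$, the dual statements hold too. In particular every $X\in\B$ has a unique lift $RX\in\G_{[-n,0]}$, and $R$ is a functor.

Recall that a \emph{co-t-structure} on $\G$ is a pair $(\X,\Y)$ of subcategories closed under direct summands, such that $\X[-1]\subseteq\X$, $\Y[1]\subseteq\Y$, $\Hom(\X,\Y[1])=0$ and $\G=\X*\Y[1]$. Its \emph{coheart} is $\X\cap\Y$. In $\G$ we form
$$\X:=\bigcup_{m\ge0}\U[-m]*\cdots*\U[-1]*\U,\qquad \Y:=\bigcup_{m\ge0}\V*\V[1]*\cdots*\V[m].$$

\begin{prop}\label{weight}
\begin{itemize}
\item[(a)] $\Hom_\G(\U,\V[i])=0$ for all $i\ge1$.
\item[(b)] The functors from $\Db(\U)$, $\Db(\V)$ and $\Db(\W)$ to $\G$ are fully faithful.
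\item[(c)] $(\X,\Y)$ is a co-t-structure on $\G$ with coheart $\W$.
\item[(d)] For $m\ge0$ we have
\begin{align*}
\Y\cap\G_{\le m}&=\W*\cdots*\W[m-1]*\V[m],\\
\X\cap\G_{\ge-m}&=\U[-m]*\W[1-m]*\cdots*\W.
\end{align*}
In particular $\X\cap\N=\U$ and $\Y\cap\N=\V$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The case $i=1$ follows from \eqref{range}. For $i\ge2$, Lemma \ref{fil}(c) shows that any morphism $U\to V[i]$ factors as $U\to N[1]\to V[i]$ with $N\in\N$. After adding a summand to $N$, there is a triangle $U_1\to N\to V_1$ with $U_1\in\U$ and $V_1\in\V$. By the case $i=1$, the morphism $U\to N[1]$ factors through $U_1[1]$. But $\Hom(U_1[1],V[i])=0$ by induction.

(b) We apply Lemma \ref{cmp} to $\U\subseteq\N$. Let $U,U'\in\U$, and take $U'\infl W\defl U''$ as in (C3). By (a), every morphism $U\to U'[i]$ with $i\ge2$ comes from a morphism $U\to U''[i-1]$. By induction it is effaceable in $\U$. The case of $\V$ is dual, and for $\W$ all the groups in question vanish by (a).

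(c) By (b) and Lemma \ref{fil}(a) we have $\X=\Db(\U)_{\le0}$ and $\Y=\Db(\V)_{\ge0}$. So both are closed under extensions and under the required shifts. Condition (C3) gives $\U\subseteq\U[-1]*\W$ and $\V\subseteq\W*\V[1]$, whence
\begin{equation}\label{peel}
\X=\X[-1]*\W,\qquad \Y=\W*\Y[1].
\end{equation}
By (a) we have $\Hom(\X,\Y[i])=0$ for $i\ge1$. The case $i=2$ shows that $\X*\Y[1]$ is closed under extensions. It contains $\U[i]$ for $i\le0$, and then for all $i$ because $\U[i]\subseteq\U[i-1]*\W[i]$. Dually it contains all $\V[i]$. Since $\N\subseteq\U*\V[1]$ by Lemma \ref{ker}(b), we get $\X*\Y[1]=\G$.

Suppose $X\in\X$ and $\Hom(\X[-1],X)=0$. By \eqref{peel}, $X$ is a summand of an object of $\W$. So $X\in\N$ by Lemma \ref{fil}(b), and therefore $X\in\W$. In particular $\X\cap\Y=\W$.

Now let $M$ be any object with $\Hom(\X[-1],M)=0$, and take a triangle $X[-1]\to M\to Y$ with $X\in\X$ and $Y\in\Y$. Then $Y\cong M\oplus X$, so $X\in\W$ by the previous paragraph. Hence $M=\cone(X\to Y)\in\Y$. Thus $\Y$ is the right orthogonal of $\X[-1]$, and it is closed under direct summands. The same holds for $\X$ by duality.

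(d) We prove the first equality, in which the inclusion $\supseteq$ is clear. Let $Y\in\Y\cap\G_{\le m}$. If $m=0$, then $Y\in\N$ and the conflation $Y\infl V'\defl U'$ of Lemma \ref{ker}(b) splits, so $Y\in\V$. If $m>0$, take a triangle $W\to Y\to Y'[1]$ as in \eqref{peel}. Then $Y'\in\Y\cap\G_{\le m-1}$, and we use induction.
\end{proof}

For $X\in\B$, the identity of $X$ lifts uniquely to a morphism $\eta_X:LX\to RX$, by \eqref{range}. Complete it to a triangle
\begin{equation}\label{CX}
LX\xrightarrow{\eta_X}RX\xrightarrow{p_X}C_X\to LX[1],
\end{equation}
and put $EX:=C_X[n]$. We have $C_X\in\D\cap\G_{[-n,n+1]}$, so $EX$ lies in the \emph{$n$-extended heart}
$$\D^{[1-n,0]}:=\D^{\le0}\cap\D^{\ge1-n}=\D\cap\G_{[0,2n+1]}.$$
For $n=1$ and $X\in\h$, the object $EX$ is the complex $V\to W\to W'\to U$ obtained by splicing the two conflations which show that $X\in\h$.

\begin{thm}\label{heart}
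For any $n$-cotorsion pair $(\U,\V)$, the assignment $E$ induces an equivalence
$$\uh\simeq\D^{[1-n,0]}.$$
In particular, the heart of a cotorsion pair is equivalent to $\A$.
\end{thm}

\begin{proof}
Let $X,Y\in\B$. By \eqref{orth} we have $\Hom(LX[j],C_Y)=0$ for $j\ge0$. So composition with $p_X$ is a bijection $\Hom(C_X,C_Y)\to\Hom(RX,C_Y)$. For $f:X\to Y$ there is therefore a unique $C_f:C_X\to C_Y$ with $C_f\,p_X=p_Y\,Rf$. This makes $E$ an additive functor on the homotopy category. Applying $\Hom(RX,-)$ to the triangle \eqref{CX} for $Y$, and using $\Hom(RX,RY)=\Hom(X,Y)$, we get an exact sequence
$$\Hom(RX,LY)\xrightarrow{F}\Hom(X,Y)\xrightarrow{E}\Hom(EX,EY)\to\Hom(RX,LY[1]).$$

Now let $X,Y\in\h$. By Lemma \ref{lift} and its dual, $RX\in\X$ and $LY\in\Y$. So the last group vanishes, and $E$ is full on $\h$. By \eqref{peel}, every morphism $RX\to LY$ factors through $\W$. So $Ef=0$ implies that $f$ factors through $\W$. Conversely $EW=0$ for $W\in\W$, because $LW=W=RW$. Thus $E$ induces a fully faithful functor on $\uh$.

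To see that it is dense, let $D\in\D\cap\G_{[-n,n+1]}$. Write $D$ as the cone of a morphism $M\to M'$ with $M\in\Y$ and $M'\in\X$. Since $\Y\subseteq\G_{\ge0}$ and $\X\subseteq\G_{\le0}$, rotating the triangle gives $M\in\G_{[0,n]}$ and $M'\in\G_{[-n,0]}$. As $FD=0$, the object $X:=FM\cong FM'$ lies in $\C_{\ge0}\cap\C_{\le0}=\B$. By Proposition \ref{weight}(d) it lies in $\B^+\cap\B^-$. The uniqueness of lifts identifies $M\to M'$ with $\eta_X$, so $D\cong C_X$.
\end{proof}

Theorem \ref{loc}, Proposition \ref{weight} and Theorem \ref{heart} prove the first theorem of the introduction. We have not used the fact that $\uh$ is abelian for $n=1$; it follows from the proof.

\section{The theorem of the heart}

\begin{thm}\label{main}
For any $n$-cotorsion pair $(\U,\V)$ on $\B$ there is a fibre sequence
$$K(\A)\longrightarrow K(\U)\sqcup_{K(\W)}K(\V)\longrightarrow K(\B),$$
in which the second map is induced by the inclusions. If $n=1$, then $\A\simeq\uh$.
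\end{thm}

\begin{proof}
By Theorems \ref{loc}(c) and \ref{heart}, it remains to show that $K(\N)$ is the push-out in the middle. By Proposition \ref{weight},
$$\Db(\U)=\bigcup_m\X[m]\qquad\text{and}\qquad\Db(\V)=\bigcup_m\Y[-m]$$
are thick subcategories of $\G$. Their intersection is $\Db(\W)$. Indeed, let $M\in\Y[a]\cap\X[b]$ with $a\le b$. If $a=b$, then $M\in\W[a]$. Otherwise \eqref{peel} gives a triangle $W[a]\to M\to M'$ with $M'\in\Y[a+1]\cap\X[b]$, and we use induction on $b-a$.

Let $M\in\Db(\U)$ and $Y\in\Y[a]$. Take a triangle $M_1\to M\to M_2$ with $M_1\in\X[a-1]$ and $M_2\in\Y[a]$. Then $M_2\in\Db(\U)\cap\Db(\V)$, and every morphism $M\to Y$ factors through $M_2$. So every morphism from $\Db(\U)$ to $\Db(\V)$ factors through their intersection. By Verdier's criterion \cite[Proposition 10.2.6]{KS}, this implies that
$$\Db(\U)/\Db(\W)\to\G/\Db(\V)$$
is fully faithful. It is dense since $\G=\X*\Y[1]$. By Theorems \ref{env}(c) and \ref{kth}(a), the maps $K(\W)\to K(\U)$ and $K(\V)\to K(\N)$ therefore have the same cofibre. Hence the square they form is a push-out.
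\end{proof}

\begin{rem}
(a) For a cotorsion pair, the long exact sequence ends with
$$K_1(\B)\to K_0(\uh)\to K_0(\U)\oplus_{K_0(\W)}K_0(\V)\to K_0(\B)\to0.$$
If $X\in\h$ has conflations $V\infl W\defl X$ and $X\infl W'\defl U$, then the second map sends $[X]$ to $[LX]-[RX]=[W]-[V]-[W']+[U]$.

(b) The proof applies to every invariant of stable categories which takes Verdier sequences to fibre sequences, provided the first term is replaced by the value of the invariant on $\D$.
\end{rem}

\section{The case where $\B$ is stable}

In this section we reverse the construction. Orthogonals are taken with respect to $\Hom$ in $\G$.

\begin{defn}\label{datum}
Let $\G$ be a stable category with a co-t-structure $(\X,\Y)$, and let $\D\subseteq\G$ be a thick subcategory with a bounded t-structure. Put
\begin{equation}\label{perp}
\G_{\ge a}:={}^\perp(\D^{\ge1-a}),\qquad\G_{\le b}:=(\D^{\le n+1-b})^\perp.
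\end{equation}
We call this an \emph{$n$-datum} if the following hold.
\begin{itemize}
\item[(D1)] $\G=\G_{\ge0}*\D^{\ge1}=\D^{\le0}*\G_{\le n+1}$.
\item[(D2)] $\X\subseteq\G_{\le0}$ and $\Y\subseteq\G_{\ge0}$.
\item[(D3)] Every object lies in $\G_{\ge a}\cap\G_{\le b}$ for some $a,b$.
\end{itemize}
\end{defn}

Condition (D1) says that each half of the t-structure on $\D$ extends to a t-structure on $\G$, as in \cite{IY}. Condition (D2) takes the place of the Calabi--Yau assumption of \cite{Am,G}.

\begin{thm}\label{conv}
Given an $n$-datum, the images of $\U:=\X\cap\G_{\ge0}$ and $\V:=\Y\cap\G_{\le0}$ form an $n$-cotorsion pair on $\G/\D$. Given an $n$-cotorsion pair on a stable category, the construction of Sections 3 and 4 is an $n$-datum. These constructions are mutually inverse up to equivalence.
\end{thm}

\begin{proof}
Start with an $n$-cotorsion pair on a stable category $\B$. Here $\C_{\ge0}=\C_{\le0}=\B$, so Lemma \ref{trunc} and its dual apply to every object of $\G$. They give (D1) for the degree filtration of $\G$. Together with \eqref{orth} and Lemma \ref{fil}(b), they also show that this filtration is the one defined by \eqref{perp}. Conditions (D2) and (D3) are clear. We recover $\B$ by Theorem \ref{loc}(b), and $(\U,\V)$ by Proposition \ref{weight}(d).

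Now start with an $n$-datum, and write $F:\G\to\B:=\G/\D$. By (D2) and (D3), the subcategories \eqref{perp} form a degree filtration. We have $\D\cap\G_{\ge0}=\D^{\le0}$ and $\D\cap\G_{\le n+1}=\D^{\ge1}$. Put $\N:=\G_0$ and $\W:=\X\cap\Y$.

\emph{Step 1: $F$ is bijective on $\Hom(M,M')$ for $M\in\G_{\ge0}$ and $M'\in\G_{\le n}$.} The group $\Hom(FM,FM')$ is the colimit of the groups $\Hom(M_1,M')$ over the morphisms $s:M_1\to M$ with cone in $\D$. By (D1) it is enough to use those with $M_1\in\G_{\ge0}$. Then $\cone s\in\D^{\le0}$, and this object has no non-zero morphisms to $M'$ or $M'[1]$. So $\Hom(s,M')$ is bijective.

\emph{Step 2: $F$ restricts to an equivalence $\G_{[0,n]}\to\B$.} It is fully faithful by Step 1. By (D1), every object of $\B$ is the image of some $M\in\G_{\ge0}$, and there is a triangle $D[-1]\to M\to M'$ with $D\in\D^{\le0}$ and $M'\in\G_{\le n}$. Then $M'\in\G_{[0,n]}$ and $FM'\cong FM$. After a shift, $\G_{[-n,0]}\to\B$ is an equivalence too.

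\emph{Step 3: $(F\U,F\V)$ is an $n$-cotorsion pair.} Both classes are closed under direct summands by Step 2, and (C1) follows from Step 1. Write $M\in\G_{[0,n]}$ as the cone of $Y\to X$ with $Y\in\Y$ and $X\in\X$. Rotating gives $X\in\U$ and $Y\in\Y\cap\G_{\le n-1}$. The equalities \eqref{peel} hold for every co-t-structure. So the induction in the proof of Proposition \ref{weight}(d) gives $Y\in\V*\cdots*\V[n-1]$. This is the first half of (C2), and the second is dual. Condition (C3) follows from Lemma \ref{basic}.

\emph{Step 4: the datum of this pair is the given one.} By Steps 1 and 2, $F$ identifies the exact category $\N$ with a subcategory of $\B$ closed under extensions and direct summands. It contains $\U$ and $\V$. For $N\in\N$, the argument of Step 3 gives a triangle $V\to U\to N$ with $U\in\U$ and $V\in\V$. By \eqref{peel} there is a triangle $U\to W\to U'$ with $W\in\W$ and $U'\in\U$. Let $V'$ be the push-out of $N\leftarrow U\to W$. It is the cone of $V\to W$, so it lies in $\Y$. It is an extension of $U'$ by $N$, so it lies in $\N$. Thus $V'\in\V$, and the triangle $U\to N\oplus W\to V'$ shows that $\N=\add(\U*\V)$.

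By Theorem \ref{env}(b) we now have $\G\simeq\Db(\N)$ over $\B$. The t-structure on $\D$ is given by the formulas of Theorem \ref{loc}(a). The two classes of the co-t-structure of Proposition \ref{weight} are contained in $\X$ and $\Y$ respectively. By orthogonality they are equal to them.
\end{proof}

\section{Hearts under mutation}

In this section $n=1$, and $\B$ is any exact category. We consider two cotorsion pairs $(\U,\V)$ and $(\U',\V')$, and mark everything attached to the second with a prime.

\begin{defn}\label{mut}
We call $(\U',\V')$ a \emph{mutation} of $(\U,\V)$ if the following hold.
\begin{itemize}
\item[(M1)] If $X,Y$ are both in $\U'$ or both in $\V'$, then every element of $\Ext^1(X,Y)$ is a push-out along some morphism $N\to Y$ with $N\in\N$.
\item[(M2)] If $X,Y$ are both in $\U$ or both in $\V$, then every element of $\Ext^1(X,Y)$ is a pull-back along some morphism $X\to N'$ with $N'\in\N'$.
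\end{itemize}
\end{defn}

\begin{prop}\label{cases}
In each of the following cases, $(\U',\V')$ is a mutation of $(\U,\V)$.
\begin{itemize}
\item[(a)] $\U\subseteq\V$, $\U'\subseteq\V'$, $\U'\subseteq\U*\U[1]$ and $\U\subseteq\U'[-1]*\U'$.
\item[(b)] $\U'\subseteq\U$ and $\U\cap\V'=\U'\cap\V$.
\item[(c)] There is a subcategory $\mathcal I\subseteq\B$ with $\Ext^1(\mathcal I,\U')=\Ext^1(\mathcal I,\V')=0$ and $\Ext^1(\U,\mathcal I)=\Ext^1(\V,\mathcal I)=0$, such that every object of $\U$ is the first term, and every object of $\U'$ the last term, of a conflation $U\infl I\defl U'$ with $U\in\U$, $I\in\mathcal I$ and $U'\in\U'$, and likewise for $\V$ and $\V'$.
\end{itemize}
\end{prop}

Case (a) covers mutation of rigid subcategories \cite{MP,L3}, and any two cluster tilting subcategories. Case (b) is a twin cotorsion pair; for t-structures the condition says that one is a tilt of the other. Case (c) covers the mutation of \cite{ZZ}.

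\begin{proof}
We use repeatedly the following remark and its dual. If $N\infl Z\defl X$ is a conflation and $\delta\in\Ext^1(X,Y)$ vanishes on $Z$, then $\delta$ is a push-out along a morphism $N\to Y$. This proves (c) at once.

(a) All conflations in $\U$ and in $\U'$ split, so only $\V$ and $\V'$ matter. Let $\delta\in\Ext^1(X,Y)$ with $X,Y\in\V'$. Take conflations $V\infl U\defl X$ and $U\infl U'_0\defl U'_1$. The morphism $U\to X$ extends to $U'_0$, and $\Ext^1(U'_0,Y)=0$. So $\delta$ vanishes on $U$, which gives (M1).

Now let $X,Y\in\V$. Take conflations $X\infl V'\defl U'$, with class $\xi$, and $U_1\infl U_0\defl U'$. Since $\Ext^1(U_0,X)=0$, the morphism $\xi:U'\to X[1]$ factors through $U_1[1]$. Since $\Ext^1(U_1,Y)=0$, we get $\delta[1]\circ\xi=0$. So $\delta$ extends to $V'$, which gives (M2).

(b) As $\U'\subseteq\N$, condition (M1) is trivial for $\U'$. For $X\in\V'$ take a conflation $V\infl U\defl X$. Since $\V\subseteq\V'$, we have $U\in\U\cap\V'\subseteq\U'$. So $\Ext^1(U,\V')=0$, and the remark gives (M1). The proof of (M2) is dual.
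\end{proof}

\begin{thm}\label{tilt}
Let $(\U',\V')$ be a mutation of $(\U,\V)$. Then there is an equivalence $\Phi:\G'\to\G$ with $F\Phi\simeq F'$ and
$$\D^{\le-1}\subseteq\Phi(\D'^{\le0})\subseteq\D^{\le0}.$$
Hence $(\A\cap\Phi\A',\ \A\cap\Phi\A'[-1])$ is a torsion pair in $\A\simeq\uh$, and $\Phi\A'\simeq\uh'$ is the corresponding tilt. In particular $K(\uh)\simeq K(\uh')$.
\end{thm}

\begin{proof}
For $X,Y\in\B$, call $\delta\in\Ext^1(X,Y)$ \emph{liftable} if it is the image of a morphism $LX\to LY[1]$. Liftable classes are stable under pull-back and push-out. They have three further properties.

(i) \emph{If $Y\in\N$, every class is liftable.} This follows from \eqref{range}, since $LY=Y$.

(ii) \emph{$L$ takes a conflation $Y\infl Z\defl X$ with liftable class to a triangle.} A lift of the class gives a triangle $LY\to\tilde Z\to LX$ with $\tilde Z\in\G_{[0,1]}$, and its image under $F$ is the given conflation. Now use that $F$ is fully faithful on $\G_{[0,1]}$.

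(iii) \emph{Let $X_1\infl X_0\defl X$ and $Y\infl Y^0\defl Y^1$ have liftable classes. If the image of $\delta\in\Ext^1(X,Y)$ in $\Ext^1(X_0,Y^0)$ is zero, then $\delta$ is liftable.} Indeed, $\delta$ is liftable exactly when its image in $\pi_{-1}Q(LX,LY)$ is zero. By Lemma \ref{cmp}, $\pi_0Q$ vanishes on all pairs of objects of $\G_{[0,1]}$. So by (ii) the maps
$$\pi_{-1}Q(LX,LY)\to\pi_{-1}Q(LX_0,LY)\to\pi_{-1}Q(LX_0,LY^0)$$
are injective.

By (M1) and (i), all conflations in $\U'$ and in $\V'$ have liftable classes. Let $X,Y\in\U'*\V'$. By Lemma \ref{ker}(b) there are conflations as in (iii) with $X_0\in\U'$ and $Y^0\in\V'$. As $\Ext^1(X_0,Y^0)=0$, every element of $\Ext^1(X,Y)$ is liftable. By additivity the same holds for $X,Y\in\N'$. By (ii), $L$ restricts to an exact functor $\N'\to\G$. It extends to an exact functor $\Phi:\G'\to\G$ with $F\Phi\simeq F'$. Dually, (M2) shows that $R'|_\N$ extends to an exact functor $\Psi:\G\to\G'$ with $F'\Psi\simeq F$.

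Let $N\in\N$, and take a conflation $N\infl V'\defl U'$. Then $\Psi N=R'N$ is the fibre of $V'\to U'$ in $\G'$. So $\Phi\Psi N$ is the fibre of $LV'\to LU'$, which is $N$ by (i) and (ii). Thus $\Phi\Psi$ maps $\N$ into itself. Since $F\Phi\Psi\simeq F$ and $F$ is fully faithful on $\N$, the functor $\Phi\Psi$ is equivalent to the identity on $\N$. By Theorem \ref{env}(a) we get $\Phi\Psi\simeq\mathrm{id}$. Dually $\Psi\Phi\simeq\mathrm{id}$. In particular $\Phi\D'=\D$.

Finally $\Phi\N'\subseteq\G_{[0,1]}$. Lemma \ref{fil}(a) gives $\Phi\G'_{\ge0}\subseteq\G_{\ge0}$ and $\Phi\G'_{\le3}\subseteq\G_{\le4}$. Hence $\Phi\D'^{\le0}\subseteq\D^{\le0}$ and $\Phi\D'^{\ge0}\subseteq\D^{\ge-1}$. Taking orthogonals, the second inclusion becomes $\D^{\le-1}\subseteq\Phi\D'^{\le0}$. A t-structure whose aisle lies between $\D^{\le-1}$ and $\D^{\le0}$ is the tilt at the stated torsion pair \cite[Lemma 1.1.2]{Po}. Both hearts have the $K$-theory of $\D$, by Theorem \ref{kth}(b).
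\end{proof}

In case (b) the torsion class is a familiar category.

\begin{prop}
In case {\rm(b)} of Proposition \ref{cases}, the heart of the twin cotorsion pair $(\U',\V'),(\U,\V)$, as defined in \cite{L1}, is equivalent to $\A\cap\Phi\A'$.
\end{prop}

\begin{proof}
Here $\W=\W'=\U\cap\V'$, and the twin heart is $(\B^+\cap\B'^-)/\W=(\h\cap\h')/\W$. An object $X$ of $\h\cap\h'$ has conflations $V\infl W\defl X$ and $X\infl W'\defl U'$ with $V,W,W',U'\in\N\cap\N'$. Since $\Phi$ is the identity on $\N\cap\N'$, we get $\Phi E'X\cong EX$. So $E$ embeds the twin heart in $\A\cap\Phi\A'$.

Conversely, let $X\in\h'$ with $\Phi E'X\in\A$. We have $\Phi\U'\subseteq\X$. The proof of Proposition \ref{cases}(b) shows that $\Phi\V'\subseteq\W*\V[1]\subseteq\Y$. So $\Phi E'X[-1]$ is the cone of a morphism from $\Phi L'X\in\Y$ to $\Phi R'X\in\X$. The last paragraph of the proof of Theorem \ref{heart} gives $X\in\h$ and $\Phi E'X\cong EX$.
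\end{proof}

\section{Examples}

We close by working out Theorem \ref{main} in several cases.

\begin{exm}
Let $\B$ be stable with a bounded t-structure, and take $(\U,\V)=(\B^{\le-1},\B^{\ge1})$. Then $\W=0$. The pairs $(\U,\B)$ and $(\B,\V)$ are degree filtrations on $\B$, so $K(\U)\simeq K(\B)\simeq K(\V)$. The fibre sequence becomes
$$K(\uh)\to K(\B)\oplus K(\B)\to K(\B),$$
which is the equivalence $K(\uh)\simeq K(\B)$.
\end{exm}

\begin{exm}
Let $(\U,\V)$ be a cotorsion pair with $\Ext^2(\U,\V)=0$. Then $\B^-=\U$ and $\B^+=\V$, so the heart is zero, as observed in \cite{L1}. Hence
$$K(\B)\simeq K(\U)\sqcup_{K(\W)}K(\V).$$
For a bounded co-t-structure on a stable category we again have $K(\U)\simeq K(\B)\simeq K(\V)$. We conclude that $K(\W)\simeq K(\B)$.
\end{exm}

\begin{exm}
Let $\T$ be an $(n+1)$-cluster tilting subcategory, so that $(\T,\T)$ is an $n$-cotorsion pair. Then $\N=\T$ has the split exact structure, and $\B/\T$ is the $n$-extended heart of the kernel of $\Db(\T)\to\Db(\B)$. For $n=1$ we get $K(\B/\T)\to K(\T)\to K(\B)$. By Theorem \ref{tilt}, the abelian categories $\B/\T$ and $\B/\T'$ of any two cluster tilting subcategories are tilts of each other.
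\end{exm}

\begin{exm}
Let $(\s,\T),(\T,\V)$ be a twin cotorsion pair. Both of its components have $\N=\T$, so both have heart $\A$. In the setting of \cite[Section 9]{L1}, this heart is the localisation $(\B/\T)_R$ at the regular morphisms, since both categories are equivalent to the finitely presented modules over the stable category of $\s$ (see \cite{L1,L3}). We obtain a fibre sequence
$$K((\B/\T)_R)\to K(\T)\to K(\B).$$
\end{exm}

\begin{exm}
Let $\B$ be the category of perfect $KU$-modules. Let $\U$ consist of the finitely generated free modules, and $\V$ of the modules with $\pi_1=0$. This is a cotorsion pair with $\W=\U$ and $\N=\V$. Every object of $\V$ has a resolution of length one by $\W$, so $\G=\Db(\W)$ is the category of perfect $ku$-modules. The heart is the category of finitely generated abelian groups. Theorem \ref{main} gives the localisation sequence $K(\mathbb Z)\to K(ku)\to K(KU)$ of Blumberg and Mandell \cite{BM}.
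\end{exm}

\begin{exm}
Let $\Lambda$ be the Nakayama algebra in the last example of \cite{L1}. We write its uniserial modules by their composition factors, starting at the top, so that the projectives are $21$, $321$ and $132$. Put
$$\W=\add(21\oplus13\oplus321\oplus132),\qquad\U=\add(\W\oplus2),\qquad\V=\add(\W\oplus3).$$
By \cite{L1}, $(\U,\V)$ is a cotorsion pair on $\mod\Lambda$ with heart $\add(1)$. The conflations $2\infl132\defl13$ and $21\infl321\defl3$ show that $\Db(\U)=\Db(\W)=\Db(\V)$. On $K_0$ we get the exact sequence
$$0\to\mathbb Z\to\mathbb Z^4\to\mathbb Z^3\to0.$$
The simple object of the heart corresponds to the complex $3\to13\to21\to2$. Its class is $[132]-[321]$, which generates the relations among the objects of $\W$ in $K_0(\mod\Lambda)$.
\end{exm}

\end{document}
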